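\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Totally Elliptic Hypergeometric Series]
{Totally Elliptic Hypergeometric Series\\ and Orthogonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Spiridonov's characterization of the most general
totally elliptic hypergeometric series as the well-poised balanced ones,
and of their modular invariance. The denominator parameters of such a series
are obtained from the numerator parameters by an orthogonal matrix, which is
then determined by its action on the vectors $e_i-e_j$. The permutational
symmetry used in the original proof cannot be dropped, and we describe the
series that appear in its absence.
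\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is devoted to the main result of \cite{spi:theta}, Theorem 3 of that
paper. It says that the totally elliptic hypergeometric series with the largest
number of free parameters are the well-poised balanced ones, and that they are
modular invariant. The original proof selects an ansatz with seven unknown
coefficients, derives a system of equations for them, solves it in two cases,
removes a spurious parameter, and checks modularity on the answer. We know of no
other proof of the uniqueness statement; the review \cite[\S3]{spi:classical}
quotes it without one.

The proof below needs no ansatz for the denominator and no system of equations.
Total ellipticity means that a difference of two sums of squares is constant.
This gives at once the number of parameters, the balancing condition,
modularity, and an orthogonal matrix carrying the numerator parameters into the
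denominator ones. To find the matrix we use the fact that an integer vector of
length $\sqrt2$ with zero sum of coordinates is a difference of two basis vectors.

The scope of the theorem needs a comment. The proof in \cite{spi:theta} takes all
but one of the numerator parameters as free variables and treats them as
permutationally symmetric, although the statement does not mention this.
We keep this normalization in the uniqueness part, and only there. It is
unavoidable: in Section 3 we show that uniqueness is false without it, and we
prove what remains true in general.

The ingredients have a history. The translation of total ellipticity into
polynomial conditions on integer linear forms, with modularity as a consequence,
appears for products of elliptic gamma functions in a theorem of Rains and
Spiridonov \cite[\S4]{spi:terms}; see also the description of theta multipliers
by symmetric integer matrices in \cite[\S2]{rai:daha}. Our first step is a simple
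instance of that computation. The second step adapts the standard way of finding
the automorphisms of the root lattice $A_n$ (for this lattice see
\cite[Ch.~4]{con-slo}). Rosengren \cite[Ch.~2]{ros:lectures} verifies directly
that the well-poised balanced series are totally elliptic, and points out in an
exercise that not every totally elliptic series is well-poised. None of these
results is assumed below.

We need only the classical transformation laws of the Jacobi theta function
\cite[Ch.~XXI]{whi-wat}. For $\text{Im}(\tau)>0$ and $\sigma\neq0$ put
$$
[u]=[u;\sigma,\tau]
=2\sum_{n=0}^\infty(-1)^ne^{\pi i\tau(n+1/2)^2}\sin\pi(2n+1)\sigma u,
$$
and write $[u_1,\ldots,u_k]=[u_1]\cdots[u_k]$. For every integer $k$,
\begin{equation}\label{quasi}
[u+k\sigma^{-1}]=(-1)^k[u],\qquad
[u+k\tau\sigma^{-1}]=(-1)^ke^{-\pi i\tau k^2-2\pi i\sigma ku}[u].
\end{equation}
The two generators of the modular group act by
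\begin{equation}\label{modular}
[u;\sigma,\tau+1]=e^{\pi i/4}[u],\qquad
[u;\sigma/\tau,-1/\tau]=C(\tau)e^{\pi i\sigma^2u^2/\tau}[u],
\end{equation}
where $C(\tau)\neq 0$ does not depend on $u$.

\section{Totally elliptic hypergeometric series}

An elliptic function of order $r$ with the periods $\sigma^{-1}$ and
$\tau\sigma^{-1}$ can be written as
\begin{equation}\label{h}
h(x)=z\,\frac{[x+u_1,\ldots,x+u_r]}{[x+v_1,\ldots,x+v_r]},\qquad z\neq0
\end{equation}
\cite[\S21.5]{whi-wat}. The formal series $\sum_{n\in\mathbb{Z}}c_n$ with
$c_{n+1}/c_n=h(n)$ is denoted by $_rG_r$. If $v_r=1$ and the sum runs over
$n\geq0$, it is denoted by $_rE_{r-1}$. All the properties considered below are
properties of $h$, so the two types are treated together.

\begin{definition}
The series is {\em balanced} if $\sum_m u_m=\sum_m v_m$. It is {\em well-poised}
if, for a suitable numbering of the $v_m$, the sum $u_m+v_m$ is the same for all
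$m$. It is {\em modular invariant} if $h$ is unchanged by both substitutions in
(\ref{modular}).
\end{definition}

As in \cite{spi:theta}, we let $u_m$ and $v_m$ be linear combinations of free
parameters $a_1,\ldots,a_L$ with integer coefficients, plus numerical constants.
The constants are complex numbers not depending on $\sigma$ and $\tau$. The
argument $z$ is kept fixed. Introduce the column vectors $u=(u_m)$, $v=(v_m)$,
$\one=(1,\ldots,1)$ and
$$
\xi=(x,a_1,\ldots,a_L),\qquad X=x\one+u,\qquad Y=x\one+v.
$$
The Jacobi matrices $A=\partial X/\partial\xi$ and $B=\partial Y/\partial\xi$ are
integer matrices of size $r\times(L+1)$ with the first column $\one$. The
parameters are always taken to be {\em independent}: no nonzero vector is
annihilated by both $A$ and $B$. In particular, an overall translation of
$u$ and $v$, which duplicates $x$, is not counted in $L$.

A {\em common shift} is the addition to all $u_m$ and $v_m$ of the same
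expression $\ell$, an integer combination of the $a_j$ plus a constant. It is
the change of variables $x\to x+\ell$, which preserves the period lattice and
all the properties under discussion. The choice $\ell=1-v_r$ turns the term
ratio of any $_rG_r$ into that of an $_rE_{r-1}$.

\begin{definition}
The series is {\em totally elliptic} if, for all $\sigma$ and $\tau$, the
function $h$ has the periods $\sigma^{-1}$ and $\tau\sigma^{-1}$ in each of
$x,a_1,\ldots,a_L$. It is {\em symmetric} if $L=r-1$ and, after a common shift,
\begin{equation}\label{sym}
u_m=a_m\quad(m<r),\qquad u_r=\alpha(a_1+\ldots+a_{r-1})+\beta
\end{equation}
for some $\alpha\in\mathbb{Z}$ and $\beta\in\mathbb{C}$.
\end{definition}

Formula (\ref{sym}) is the normalization used in \cite{spi:theta}. Symmetry of
the denominator is used there as well, but we shall not need it.
The general well-poised balanced series corresponds to
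\begin{equation}\label{wp}
h(x)=z\prod_{m=1}^r\frac{[x+u_0+a_m]}{[x+u_0-a_m]},\qquad
a_r\equiv-a_1-\ldots-a_{r-1},
\end{equation}
with an arbitrary $u_0$. It is symmetric, has $r-1$ independent parameters, and
for $r>2$ its term ratio is not constant.

\begin{theorem}\label{main}
Let $r>2$. The following holds both for $_rG_r$ and for $_rE_{r-1}$.

{\rm a)} A totally elliptic series is balanced and has $L\leq r-1$. The
well-poised balanced series are totally elliptic and attain this bound.

{\rm b)} Every totally elliptic series with $L=r-1$ is modular invariant.
For smaller $L$, modular transformations can change only the argument $z$, and
they do not change it if $u$ and $v$ have no constant terms.

{\rm c)} Up to a common shift and a choice of free parameters, the only
symmetric totally elliptic series with $h\not\equiv z$ is the well-poised
balanced series (\ref{wp}).
\end{theorem}

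\begin{proof}
Let $A_j$, $B_j$ be the columns of $A$, $B$ corresponding to $\xi_j$, and put
$N_j=A_j\cdot A_j-B_j\cdot B_j$. By (\ref{quasi}) and the congruence
$k\equiv k^2\pmod 2$, the shifts of $\xi_j$ by $\sigma^{-1}$ and
$\tau\sigma^{-1}$ multiply $h$ by
\begin{equation}\label{mult}
(-1)^{N_j}\qquad\text{and}\qquad
(-1)^{N_j}e^{-\pi i\tau N_j-2\pi i\sigma(A_j\cdot X-B_j\cdot Y)}.
\end{equation}
If the second multiplier equals $1$ for all $\sigma$, then
$A_j\cdot X=B_j\cdot Y$. Thus total ellipticity implies
\begin{equation}\label{gram}
A^TX=B^TY\quad\text{and, after differentiation,}\quad A^TA=B^TB.
\end{equation}
Conversely, (\ref{gram}) makes all the multipliers (\ref{mult}) equal to $1$.
Since $2(A^TX-B^TY)$ is the gradient of
$$
Q=X\cdot X-Y\cdot Y,
$$
the series is totally elliptic if and only if $Q$ is constant.

a) The first component of $A^TX=B^TY$ is the balancing condition. For real $\xi$
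we have $|A\xi|=|B\xi|$, so $A\xi=0$ forces $B\xi=0$ and hence $\xi=0$.
Therefore $A$ has rank $L+1$, and $L+1\leq r$. For (\ref{wp}) we have
$Q=4(x+u_0)\sum_{m=1}^ra_m=0$, so this series is totally elliptic.

b) If $L=r-1$, then $A$ and $B$ are invertible. By (\ref{gram}) the matrix
$O=BA^{-1}=(B^T)^{-1}A^T$ is orthogonal, and
\begin{equation}\label{O}
Y=OX,\qquad\text{that is,}\qquad O\one=\one,\quad v=Ou.
\end{equation}
So $Q=0$ in this case. If $u$ and $v$ have no constant terms, then $Q=0$ by
evaluation at $\xi=0$. It remains to note that the substitutions
(\ref{modular}) multiply $h$ by $1$ and by $e^{\pi i\sigma^2Q/\tau}$.

c) Assume (\ref{sym}), put $k=r-1$, and let $e_1,\ldots,e_r$ be the standard
basis. Consider the vectors
$$
f=\frac{\partial u}{\partial a_1}=e_1+\alpha e_r,\qquad
d_j=\frac{\partial u}{\partial a_j}-\frac{\partial u}{\partial a_1}=e_j-e_1
\quad(2\leq j\leq k).
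$$
Their images under $O$ are the same derivatives of $v$, so they are integer
vectors. Each $Od_j$ has length $\sqrt2$ and is orthogonal to $\one$. Hence it
has the form $e_s-e_t$, which we view as an arrow with head $s$ and tail $t$.
Any two of these arrows have scalar product $1$, so they share either the head
or the tail, but not both. If two of them share the head, a third cannot share
the tail with both, so it has the same head. The same holds with heads and tails
exchanged. Thus all the arrows have a common head or all have a common tail, and
after renumbering the $v_m$,
$$
Od_j=\varepsilon d_j\quad(2\leq j\leq k),\qquad\varepsilon=\pm1.
$$
The orthogonal complement of $\one,d_2,\ldots,d_k$ is spanned by
$w=(1,\ldots,1,-k)$, and so $Ow=\eta w$ with $\eta=\pm1$.

We claim that one may take $\varepsilon=\eta$. For $r=3$ this is achieved by
exchanging $v_1$ and $v_2$ if necessary, which reverses $\varepsilon$ and keeps
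$\eta$. For $r>3$ consider the integer vector $g=Of-\varepsilon f$. Since
$Of\cdot d_j=\varepsilon f\cdot d_j$, it is orthogonal to every $d_j$, so
$g_1=\ldots=g_k$. Since $Of\cdot w=\eta f\cdot w$, we obtain
$$
k(g_1-g_r)=g\cdot w=(\eta-\varepsilon)(1-k\alpha).
$$
Hence $k$ divides $\eta-\varepsilon$, and $k\geq3$ gives $\eta=\varepsilon$.

So $O$ fixes $\one$ and multiplies all vectors orthogonal to $\one$ by
$\varepsilon$. With $\bar u=(u_1+\ldots+u_r)/r$ this reads
$$
v_m-\bar u=\varepsilon(u_m-\bar u).
$$
If $\varepsilon=1$, then $h\equiv z$. If $\varepsilon=-1$, then
$u_m+v_m=2\bar u$, and $h$ has the form (\ref{wp}) with $u_0=\bar u$. As $A$ is
invertible, $X$ runs over all of $\mathbb{C}^r$, so the whole family (\ref{wp})
is obtained.

Nothing above excludes $v_r=1$, and the common shift by $1-v_r$ brings
(\ref{wp}) to that form. The two conditions then become
$u_r+1=u_m+v_m$ and $\sum_{m=1}^ru_m=1+\sum_{m=1}^{r-1}v_m$, which define the
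well-poised balanced $_rE_{r-1}$.
\end{proof}

\begin{remark}
Modularity is established in \cite{spi:theta} for the series (\ref{wp}), and
part b) extends it. The qualification for small $L$ is needed: multiplying
(\ref{wp}) by $[x+1,x-1]/[x]^2$ gives a totally elliptic term ratio with $Q=2$.
\end{remark}

\begin{remark}
For one fixed pair $\sigma,\tau$, the multipliers (\ref{mult}) are trivial
exactly when $A^TA=B^TB$ and $\sigma(A^TX-B^TY)\in\mathbb{Z}^{L+1}$. So it is
enough to require periodicity for a single generic $\sigma$. The constants,
however, must not be adjusted to $\sigma$. For example, the choice $u_m=a_m$,
$v_m=a_m+1/(r\sigma)$ with $\sum_{m=1}^ra_m=0$ has all the periods and is not
well-poised for $r>2$.
\end{remark}

\section{Non-symmetric series}

The derivation of (\ref{O}) did not use symmetry, and it can be reversed. Let $O$
be any rational orthogonal matrix with $O\one=\one$, and let $D$ be a common
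denominator of its entries. For $u=D(a_1,\ldots,a_{r-1},0)$ and $v=Ou$ we have
$Q=0$. Thus a series with $r-1$ independent parameters is totally elliptic if and
only if $v=Ou$ for such a matrix, and every such matrix occurs.

For each $r>2$ there are infinitely many of these matrices, for instance the
reflections along integer vectors orthogonal to $\one$. Only finitely many give
well-poised series, since for those $O$ is determined by the numbering of the
$v_m$. A concrete example is
$$
h(x)=z\,\frac{[x+a,\;x+b,\;x-4a-2b]}{[x-2a,\;x+2a+b,\;x-3a-2b]}.
$$
Here both $u$ and $v$ have the sum $-3a-b$ and the sum of squares
$17a^2+16ab+5b^2$. The series is therefore totally elliptic, with the maximal
number of parameters, and these parameters are $u_1$ and $u_2$ themselves. It is
not well-poised, because $u_m+v_m$ would have to equal $-2a-2b/3$, whose
coefficients are not all integers.

So the word ``symmetric'' cannot be removed from Theorem \ref{main}\,c).
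Still, all these series are built from well-poised ones. The quotient
$$
W(y;a,b,c)=\frac{[y,\;y+a+b,\;y+a+c,\;y+b+c]}{[y+a+b+c,\;y+c,\;y+b,\;y+a]}
$$
and its reciprocal are well-poised and balanced as functions of $y$. This is the
combination occurring in the theorem of the cube \cite[\S6]{mum:abelian}. Its
connection with the third power of the augmentation ideal of a group ring, which
underlies the next proof, is a known idea (see, e.g., \cite{ahs}).

\begin{theorem}
Let a totally elliptic series have $L=r-1$, or let $u$ and $v$ have no constant
terms. Then, after a translation of $x$ and the $a_j$ by constants, $h/z$ is a
finite product of factors $W(x+\ell;a_i,a_j,a_k)^{\pm1}$, where each $\ell$ is an
integer linear form in $a_1,\ldots,a_L$.
\end{theorem}

\begin{proof}
If $L=r-1$, we translate $\xi$ so that $X=A\xi$, and then $Y=B\xi$ by (\ref{O}).
In both cases, therefore, $u_m$ and $v_m$ are integer linear forms and $Q=0$.
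This gives $\sum_m u_m=\sum_m v_m$ and $\sum_m u_m^2=\sum_m v_m^2$. Hence
$$
P=\sum_{m=1}^r(e^{u_m}-e^{v_m}),
$$
a Laurent polynomial in $T_j=e^{a_j}$ with integer coefficients, vanishes to
order at least three at $T_1=\ldots=T_L=1$. Multiply $P$ by a monomial to make it
a polynomial, and expand in powers of the $1-T_j$. The coefficients are integers,
and the terms of degree less than three are absent. Consequently $P$ is a finite
sum of expressions
$$
\pm e^{\ell}(1-T_i)(1-T_j)(1-T_k).
$$
The rule $e^\ell\mapsto[x+\ell]$ extends to a homomorphism from the additive
group of integer Laurent polynomials to the multiplicative group of nonzero
meromorphic functions. It sends $P$ to $h/z$ and the displayed expression to
$W(x+\ell;a_i,a_j,a_k)^{\pm1}$.
\end{proof}

\end{document}
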